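\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Inn{\operatorname{Inn}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tor{\operatorname{Tor}}
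\newcommand\id{\operatorname{id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ob{\operatorname{ob}}

\title{Compact Lie group kernels of Kirchberg algebras\\ and the Verlinde algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact simple simply connected Lie group $G$, the obstruction of a $G$-kernel is an integer $k$, its level.
We attach an ideal of the representation ring $R(G)$ to every $G$-kernel of a simple nuclear C$^*$-algebra,
and prove that it contains the Verlinde ideal.
As a consequence, if $k\neq 0$ and $|k|$ is less than the dual Coxeter number, there is exactly one absorbing $G$-kernel of level $k$
among all unital Kirchberg algebras. The level thus determines both the algebra and the kernel.
Neither the Rokhlin property nor the UCT is assumed.
We also show that for $G$ of rank at least 3, the only Cuntz algebra with a $G$-kernel of non-zero level is $\cO_2$.
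\end{abstract}

\section{Introduction}

An injective homomorphism $\alpha$ from a group $G$ to the outer automorphism group of a factor or of a simple C$^*$-algebra
is called a $G$-kernel. Its basic invariant is the obstruction $\ob(\alpha)\in H^3(G,\T)$.
By the work of Connes \cite{C77}, Jones \cite{J80} and Ocneanu \cite{O85}, the obstruction classifies the kernels of
a countable amenable group on the hyperfinite II$_1$ factor, and it takes every possible value.

For C$^*$-algebras the obstruction interacts with K-theory.
This was discovered by Evington and Gir\'on Pacheco \cite{EGP} for stably finite algebras.
Izumi \cite{I23} found constraints for Kirchberg algebras, and classified the $\Z^n$-kernels of the
strongly self-absorbing ones in the bootstrap category.
Kitamura \cite{Ki} then answered Izumi's realization question for cyclic groups and Cuntz algebras,
and Gir\'on Pacheco, Izumi and Pennig \cite{GIP} interpreted the obstructions through crossed modules.
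Gir\'on Pacheco and Szab\'o \cite{GPS} classified finite group kernels with the Rokhlin property.
In all of this work the group is discrete.

Anomalies of compact Lie groups occur naturally in conformal field theory.
Loop groups produce kernels of these groups on the hyperfinite III$_1$ factor (see \cite{KLW}, \cite{BK}),
and Nishihara \cite{N} has studied compact group kernels of von Neumann algebras in connection with the Rokhlin property.
In this paper we treat the C$^*$-algebra case for a compact, simple, simply connected group $G$.
The obstruction is then an integer $k$, which we call the level.

To a $G$-kernel $\alpha$ of a unital simple separable nuclear C$^*$-algebra we attach an ideal $I(\alpha)$ of $R(G)$
(Definition \ref{defI}). It records the relations among representations that hold in the algebra of invariant central sequences.
Our main result, Theorem \ref{verlinde}, states that
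\begin{center}
\emph{$R(G)/I(\alpha)$ is a quotient of the Verlinde algebra of $G$ at level $|k|-h^\vee$}
\end{center}
whenever $k\neq0$. Here $h^\vee$ is the dual Coxeter number.
So the anomaly alone forces the fusion rules of the loop group, although no loop group or conformal structure is present.
The shift by $h^\vee$ is the one in the theorem of Freed, Hopkins and Teleman \cite{FHT},
which identifies the Verlinde algebra with the twisted equivariant K-theory of $G$.

The Verlinde algebra vanishes for $0<|k|<h^\vee$, and this leads to a uniqueness theorem.
In this range, any two $G$-kernels of level $k$, on any two algebras as above, become conjugate after tensoring with a
model action on $\cO_\infty$ that is $KK^G$-equivalent to $\C$.
Hence there is exactly one kernel of level $k$ absorbing the model action, and it lives on $\cO_2$ (Theorem \ref{unique}).
This covers level one, the case of the string 2-group, for every $G$, and the levels $1,\dots,29$ for $E_8$.
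Level zero is very different: by Gabe and Szab\'o \cite{GS}, absorbing actions on stable Kirchberg algebras are as varied as the nuclear objects of $KK^G$.

The main theorem also constrains the algebra at every non-zero level.
Its K-theory is annihilated by the integer that Braun \cite{Br} associated with the twisted K-theory of $G$ (Corollary \ref{exponent}).
The ideal carries more information than this integer.
The group $SU(2)$ has a kernel of level $k$ on $\cO_{|k|+1}$, whereas a group of rank at least 3 has no kernel of non-zero level
on any $\cO_n$ with $n\geq 3$ (Theorem \ref{cuntz}).
We do not classify the kernels with $|k|\geq h^\vee$; see Section \ref{comments}.

\section{Preliminaries}

The letter $A$ always stands for a unital simple separable nuclear C$^*$-algebra, and $\bar A$ for its complex conjugate.
We write $B_\infty=\ell^\infty(B)/c_0(B)$, and $\K$ for the compact operators.

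We fix a compact, connected, simply connected, simple Lie group $G$, a maximal torus $T$ and a system of positive roots.
The exponential map of $T$ is normalized so that its kernel is the coroot lattice.
A weight $\mu$ gives the character $e^\mu(\exp x)=e^{2\pi i\langle\mu,x\rangle}$.
We also fix a \emph{long simple root} $\xi$, with coroot $\lambda$ and reflection $s$.
Let $L$ be the subgroup generated by $T$ and the copy of $SU(2)$ belonging to $\xi$.
Then $\exp(\lambda/2)$ is central in $L$, the circle $\exp(\R\lambda)$ lies in $[L,L]$, and $\pi_1(L)$ is torsion-free.

\begin{definition}
A \emph{$G$-kernel} of $A$ is an injective homomorphism $\alpha:G\to\Out(A)$ with a continuous local lifting.
This means that there are a continuous lifting $g\mapsto\sigma_g\in\Aut(A)$ near $e$, and a norm continuous map $u$ into $U(A)$ near $(e,e)$,
such that $\sigma_e=\id$, $u(e,e)=1$ and
\begin{equation}\label{lift}
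\sigma_g\circ\sigma_h=\Ad u(g,h)\circ\sigma_{gh}.
\end{equation}
Two kernels are \emph{conjugate} if an isomorphism of the algebras carries one to the other.
\end{definition}

For a closed subgroup $H\subset G$, let $E_H\subset\Aut(A)$ be the preimage of $\alpha(H)$.
We topologize $E=E_G$ by declaring $\Ad U\circ\sigma_g$ to be near $\id$ when $U$ is near $1$ in norm and $g$ is near $e$.
By Eq.(\ref{lift}) and the connectedness of $G$, this makes $E$ a Polish group acting continuously on $A$.
It is a locally trivial extension of $G$ by $\Inn(A)=U(A)/\T$.
As $G$ is compact, we may extend the germs of $\sigma$ and $u$ to Borel maps $\sigma:G\to E$ and $u:G\times G\to U(A)$
that satisfy Eq.(\ref{lift}) and have \emph{relatively compact ranges}. We fix such a choice.

The equation
$$\sigma_g(u(h,l))u(g,hl)=\omega(g,h,l)u(g,h)u(gh,l)$$
defines a Borel 3-cocycle $\omega$. Its class $\ob(\alpha)$ lies in the Borel cohomology group $H^3(G,\T)$.
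For a compact Lie group $H$ and $n\geq 1$ we have $H^n(H,\T)\cong H^{n+1}(BH,\Z)$ naturally \cite{Wi}.
So $\ob(\alpha)\in H^4(BG,\Z)\cong\Z$ is an integer, the \emph{level} of $\alpha$.
Levels add under tensor products, and the conjugate kernel $\bar\alpha$ of $\bar A$ has the opposite level.
A kernel of level zero lifts to a Borel cocycle action.
After tensoring with $\K$, such a cocycle action is exterior equivalent to a continuous action \cite[Theorem 3.4]{PR}.

Since $\lambda$ is a short coroot, the generator of $H^4(BG,\Z)$ restricts to a generator on the circle $\exp(\R\lambda)$.
Restricting further to the subgroup of order $N$, we obtain Connes' obstruction \cite{C77}.
Thus, with a suitable choice of the generator, a kernel of level $k$ has the following property.
If $\theta\in E$ lies over $\exp(\lambda/N)$ and $\theta^N=\Ad U$, then
\begin{equation}\label{connes}
\theta(U)=e^{2\pi ik/N}U.
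\end{equation}

Let $\gamma$ be the infinite tensor power of the quasi-free action of $G$ on $\cO_\infty$ given by $L^2(G)\otimes\ell^2$.
We write $\cO$ for the algebra $\cO_\infty^{\otimes\infty}$ with this action,
and keep the symbol $\cO_\infty$ for the algebra with the trivial action.
The action $\gamma$ is isometrically shift-absorbing in the sense of \cite{GS}, and so is its restriction to any closed subgroup.
We collect the known results that we use.

\begin{theorem}[{\cite[Sections 5 and 6]{GS}, \cite{Mu}, \cite{I24}}]\label{model}
Let $H\subset G$ be a closed subgroup.
\begin{itemize}
\item[$(1)$] The inclusion $\C\subset\cO$ is a $KK^G$-equivalence.
Both $\cO\otimes\cO$ and $\cO\otimes\cO_\infty$ are equivariantly isomorphic to $\cO$.
\item[$(2)$] The algebras $\cO^H$ and $\cO\rtimes H$ are purely infinite and simple. In particular $K_0(\cO^H)=R(H)$.
\item[$(3)$] Let $C$ be a unital separable nuclear $H$-algebra.
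Every class in $KK^H(C,\cO)$ that preserves the class of the unit in $K_0^H$ is induced by a unital equivariant homomorphism.
\item[$(4)$] Two $KK^G$-equivalent isometrically shift-absorbing actions on stable Kirchberg algebras are cocycle conjugate.
\end{itemize}
\end{theorem}

In (3), the unital existence theorem of \cite{GS} provides a homomorphism that is equivariant up to a 1-cocycle.
The equivariant module defined by this cocycle has the class of the unit. By (2) it is then trivial, so the cocycle is a coboundary and can be removed.

We call a $G$-kernel $\alpha$ \emph{absorbing} if it is conjugate to $\alpha\otimes\gamma$.
This is the kernel version of the standing hypothesis of \cite{GS}.

Let $H\subset K$ be two of the groups $T\subset L\subset G$.
The Dolbeault operator of $K/H$ defines a class in $KK^K(C(K/H),\C)$.
It induces holomorphic induction $\Ind_H^K:R(H)\to R(K)$, which is transitive and sends $1$ to $1$ (see \cite{Bo}).
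Let $\rho$ be half the sum of the positive roots and $W$ the Weyl group. For every weight $\mu$ we have
$$V_\mu:=\Ind_T^L e^{\mu-\rho}=\frac{e^{\mu-\rho}-e^{s\mu-\rho}}{1-e^{-\xi}},\qquad
\chi_\mu:=\Ind_L^G V_\mu=\frac{\sum_{w\in W}\det(w)e^{w\mu}}{\sum_{w\in W}\det(w)e^{w\rho}}.$$
In particular $V_{s\mu}=-V_\mu$, and $V_\mu=0$ if $\langle\mu,\lambda\rangle=0$.

\begin{definition}
For $k\neq0$, put $s_k\mu=\mu-(\langle\mu,\lambda\rangle-k)\xi$.
The \emph{Verlinde ideal} $J_k\subset R(G)$ is the subgroup generated by all $\chi_\mu+\chi_{s_k\mu}$,
together with all $\chi_\mu$ such that $\langle\mu,\lambda\rangle=k$.
\end{definition}

We have $J_{-k}=J_k$. The root $\xi$ is conjugate to the highest root $\xi_0$, so $W$ and $s_k$ generate the affine Weyl group.
Hence $R(G)/J_k$ is spanned by the finitely many $\chi_\mu$ with $\mu$ strictly dominant and $\langle\mu,\xi_0^\vee\rangle<|k|$.
This quotient is the Verlinde algebra at level $|k|-h^\vee$ (see \cite{FHT}).
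Since $\langle\rho,\xi_0^\vee\rangle=h^\vee-1$, we have
\begin{equation}\label{small}
J_k=R(G)\quad\text{for } 0<|k|<h^\vee.
\end{equation}

Examples at every level come from the string 2-group and the Pimsner--Kumjian construction.
We follow Meyer's treatment of genuine actions \cite[Theorem 2.1]{Me}.

\begin{proposition}\label{exist}
For every $k\neq0$ there is an absorbing $G$-kernel of level $k$ on a unital Kirchberg algebra
whose K-theory is the K-theory of $G$ twisted by $k\in H^3(G,\Z)$.
\end{proposition}

\begin{proof}
Passing to the conjugate algebra changes the sign of the level, so we may ignore signs.
Let $PG$ be the group of smooth paths $[0,1]\to G$ that start at $e$ and are flat at both ends.
Let $\Omega G$ be the subgroup of loops, and $\widehat{\Omega G}$ its central extension of level $|k|$.
The conjugation action of $PG$ lifts to an action $(p,\hat l)\mapsto p\cdot\hat l$ on $\widehat{\Omega G}$.
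The resulting crossed module is the string 2-group of that level \cite{BCSS}.

Take a positive energy representation $\pi$ of $\widehat{\Omega G}$ on $\cH$.
Let $D$ be the algebra of continuous maps $f:PG\to\K(\cH)$ such that $f(pl)=\pi(\hat l)^*f(p)\pi(\hat l)$ for $l\in\Omega G$.
It is a continuous trace algebra over $G$ with Dixmier--Douady class $\pm k$.
Left translation gives an action $\beta$ of $PG$ on $D$.
The formula $v(\hat l)(p)=\pi(p^{-1}\cdot\hat l)$ defines a strictly continuous representation of $\widehat{\Omega G}$ in $M(D)$, and
$$\beta_l=\Ad v(\hat l),\qquad \beta_p(v(\hat l))=v(p\cdot\hat l).$$

Let $\varrho$ be a faithful non-degenerate representation of $D$, of infinite multiplicity, on a separable Hilbert space $\cH_0$.
Consider the continuous maps $\eta:PG\to\cH_0\otimes D$ with
$$\eta(lp)=\bigl(\varrho(\beta_p^{-1}(v(\hat l)))^*\otimes v(\hat l)\bigr)\eta(p).$$
The pointwise inner product of two such maps is a function on $G$. We integrate it and complete to obtain a Hilbert $D$-module $X$. Put
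$$(d\eta)(p)=(\varrho(\beta_p^{-1}(d))\otimes1)\eta(p),\qquad (\Gamma_q\eta)(p)=(1\otimes\beta_q)(\eta(q^{-1}p)).$$
Then $X$ is a $PG$-equivariant correspondence, and $\Gamma_l\eta=v(\hat l)\eta v(\hat l)^*$.
A Borel section of $PG\to G$ identifies $X$ with $L^2(G,\cH_0)\otimes D$,
where $D$ acts faithfully on the first factor and no non-zero element acts compactly.
So the Toeplitz algebra $C$ of $X$ is a Kirchberg algebra $KK$-equivalent to $D$ (\cite[Theorem 2.8]{Ku}, \cite[Theorem 4.4]{Pi}).
The action $\beta$ extends to $C$, still with $\beta_l=\Ad v(\hat l)$.

Choose a non-zero projection $e_0\in C$.
As $PG$ is path connected, there are partial isometries $y_p$ from $\beta_p(e_0)$ to $e_0$, and locally they can be chosen continuously.
The automorphisms $\Ad y_p\circ\beta_p$ define a homomorphism $G\to\Out(e_0Ce_0)$.
Take a Borel section $p(g)$ that is continuous near $e$, and write $p(g)p(h)=l(g,h)p(gh)$. We may then use
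$$u(g,h)=y_{p(g)}\,\beta_{p(g)}(y_{p(h)})\,v(\hat l(g,h))\,y_{p(gh)}^*.$$
This is norm continuous near $(e,e)$, and its 3-cocycle is that of the crossed module.
Finally we tensor with $\gamma$. The result is absorbing, and it is injective because $\gamma_g$ moves a central sequence for every $g\neq e$.
\end{proof}

\begin{example}\label{su2}
For $G=SU(2)$ we have $K_0(D)=0$ and $K_1(D)=\Z/k\Z$.
Replace $D$ by its suspension and let $[e_0]$ be a generator of $K_0$.
By the Kirchberg--Phillips theorem, we obtain an $SU(2)$-kernel of level $k$ on $\cO_{|k|+1}$.
\end{example}

\section{An invariant in the representation ring}

In this section $\alpha$ is a $G$-kernel of $A$ of level $k$, and $H$ is a closed subgroup of $G$.
We put $B=A\otimes\cO$, and write $\sigma_g$ also for $\sigma_g\otimes\gamma_g$.

\subsection{The ideal $I(\alpha)$}

An \emph{$H$-pair} $P=(\theta,w)$ consists of $\theta\in\Aut(A)$ and a map $w:E_H\to U(A)$ such that
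\begin{equation}\label{pair}
\epsilon\theta\epsilon^{-1}=\Ad w(\epsilon)\circ\theta,\quad
w(\epsilon\epsilon')=\epsilon(w(\epsilon'))w(\epsilon),\quad
w(\Ad U)=U\theta(U)^*.
\end{equation}
We also require that $w(h):=w(\sigma_h)$ is a Borel function of $h\in H$ with relatively compact range.
Equivalently, we are given such a function on $H$ with $\sigma_h\theta\sigma_h^{-1}=\Ad w(h)\circ\theta$ and
\begin{equation}\label{pair2}
\sigma_g(w(h))w(g)=u(g,h)w(gh)\theta(u(g,h))^*.
\end{equation}
The $H$-pairs form a group under $(\theta,w)(\theta',w')=(\theta\theta',w\theta(w'))$, with unit $\one=(\id,1)$.
The \emph{inner} pairs $\iota_U=(\Ad U,\ \epsilon\mapsto\epsilon(U)U^*)$ form a normal subgroup.
Each character $\psi$ of $H$ gives a central pair $(\id,\psi)$, again denoted by $\psi$.
Since $A$ has trivial center, two pairs with the same automorphism differ by a character.

For $H$-pairs $P=(\theta,w)$ and $Q=(\theta',w')$, and for $y\in B$, we write
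$$h\cdot y=w'(h)^*\sigma_h(y)w(h).$$
Equations (\ref{pair}) and (\ref{pair2}) give, for $a\in A$,
\begin{align}
\|(h\cdot y)\theta(a)-\theta'(a)(h\cdot y)\|&=\|y\theta(\sigma_h^{-1}(a))-\theta'(\sigma_h^{-1}(a))y\|,\label{id1}\\
g\cdot(h\cdot y)&=\theta'(u(g,h))\,(gh\cdot y)\,\theta(u(g,h))^*.\label{id2}
\end{align}
Call a bounded sequence $(y_n)$ \emph{intertwining} if $\|y_n\theta(a)-\theta'(a)y_n\|\to0$ for all $a\in A$.
This convergence is uniform on compact sets, and $\sigma$ and $u$ have relatively compact ranges.
So for such a sequence, $(h\cdot y_n)$ is intertwining uniformly in $h$, and
\begin{equation}\label{almost}
\sup_{g,h\in H}\|g\cdot(h\cdot y_n)-gh\cdot y_n\|\to0.
\end{equation}

Let $\cM_H(P,Q)\subset B_\infty$ consist of the classes of intertwining sequences with $\sup_{h\in H}\|h\cdot y_n-y_n\|\to0$.
These are the morphism spaces of a C$^*$-category, and $\cM_H(P,P)$ contains $\cO^H$.

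By Theorem \ref{model},(2), each $r\in R(H)$, including $r=0$, is the class of a non-zero projection $p_r\in\cO^H$,
which is unique up to equivalence. We write
$$(P,r)\sim_H(Q,r')$$
if some $x\in\cM_H(P,Q)$ satisfies $x^*x=p_r$ and $xx^*=p_{r'}$. This is an equivalence relation.
By Theorem \ref{model},(1), it does not change if we replace $\cO$ by $\cO\otimes\cO$ or $\cO\otimes\cO_\infty$.
For fixed $P$ and $Q$, two such relations can be added, by choosing orthogonal representatives.
A relation can also be multiplied by any $t\in R(H)$, by passing to $x\otimes p_t$.

\begin{definition}\label{defI}
We define an ideal of $R(G)$ by
$$I(\alpha)=\{r\in R(G);\ (\one,r)\sim_G(\one,0)\}.$$
\end{definition}

A unitary $U\in A$ belongs to $\cM_H(P,\iota_UP)$.
An isometry $S\in\cO$ with $\gamma_h(S)=\psi(h)S$ belongs to $\cM_H(P,\psi P)$. Hence
\begin{equation}\label{twist}
(\iota_UP,1)\sim_H(P,1),\qquad(\psi P,1)\sim_H(P,\psi^{\pm1}).
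\end{equation}
The sign depends only on the convention for $K_0(\cO^H)=R(H)$, and it will play no role.

\subsection{Homotopy and induction}

The first lemma adapts the averaging argument of Gabe and Szab\'o \cite[Section 3]{GS} to kernels.

\begin{lemma}\label{zero}
Let $P$ and $Q$ be $H$-pairs.
\begin{itemize}
\item[$(1)$] $\cM_H(P,Q)$ contains an isometry.
\item[$(2)$] Let $z\in\cO_\infty$ be a non-zero projection of class $0$.
With $\cO$ replaced by $\cO\otimes\cO_\infty$, there is $x\in\cM_H(P,Q)$ such that $x^*x=xx^*=z$.
In particular $(P,0)\sim_H(Q,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We work in $C\otimes\cO$, where $C=A\otimes\cO_\infty$ is a Kirchberg algebra.
Every unital completely positive map on $C$ is a pointwise limit of compressions by isometries \cite[Proposition 1.4]{KP}.
So there are isometries $y_n\in C$ with $y_n^*\theta'(a)y_n\to\theta(a)$ for $a\in A$.
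As $\theta$ and $\theta'$ are multiplicative, $(y_n)$ is intertwining.

There is an $H$-equivariant linear map $S:L^2(H)\to\cO$ with $S(f)^*S(f')=\langle f,f'\rangle1$.
It extends to a $C$-bimodule map $S:L^2(H)\otimes C\to C\otimes\cO$ that preserves the $C$-valued inner products.
The bounded Borel function $Y_n(h)=h\cdot y_n$ is an element of $L^2(H)\otimes C$ with $\langle Y_n,Y_n\rangle=1$.
Thus $x_n=S(Y_n)$ is an isometry, and $(x_n)$ is intertwining by Eq.(\ref{id1}).
Moreover $g\cdot x_n$ is the image under $S$ of the function $h\mapsto g\cdot(g^{-1}h\cdot y_n)$.
So Eq.(\ref{almost}) gives $(x_n)\in\cM_H(P,Q)$.

(2) Let $\mathcal{L}\subset M_2(B_\infty)$ be the linking algebra of $P$ and $Q$, with diagonal projections $e_P$ and $e_Q$.
By (1), each of them is subequivalent to the other, so both are full.
In $\mathcal{L}\otimes\cO_\infty$ the projections $e_P\otimes z$ and $e_Q\otimes z$ are full, properly infinite and of class $0$.
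Hence they are equivalent \cite[Proposition 4.1.4]{R}.
Now apply the natural map $\mathcal{L}\otimes\cO_\infty\to M_2((B\otimes\cO_\infty)_\infty)$.
\end{proof}

A path of $H$-pairs $(\theta_t,w_t)$ is \emph{continuous} if $\theta_t$ is pointwise continuous and $w_t(h)$ is continuous in $t$, uniformly in $h$.
Products of continuous paths are continuous.
The next proof uses a telescoping trick familiar from the classification of Kirchberg algebras (compare \cite{Ph}, \cite{Sz}).

\begin{lemma}\label{homotopy}
If the $H$-pairs $P$ and $Q$ are joined by a continuous path, then $(P,1)\sim_H(Q,1)$.
\end{lemma}

\begin{proof}
Fix a finite set $F\subset A$ and $\varepsilon>0$.
Choose pairs $P_j=(\theta_j,w_j)$ along the path, with $P_0=P$ and $P_m=Q$, such that
$$\|\theta_j(a)-\theta_{j-1}(a)\|<\varepsilon\quad(a\in F),\qquad\|w_j(h)-w_{j-1}(h)\|<\varepsilon\quad(h\in H).$$
Choose non-zero projections $e_0,\dots,e_m,f_1,\dots,f_m\in\cO_\infty$ with sum $1$, such that $[e_j]=1$ and $[f_j]=-1$.

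For a partition of unity $(q_j)$ in $\cO_\infty$, let $\sum_jP_jq_j$ denote the homomorphism $\sum_j\theta_j(\cdot)q_j$
together with the unitaries $\sum_jw_j(h)q_j$. The spaces $\cM_H$ are defined for such objects by the same formulas. Put
$$X=P_0e_0+\sum_{j=1}^mP_j(e_j+f_j),\qquad X'=\sum_{j=0}^{m-1}P_j(e_j+f_{j+1})+P_me_m.$$
The projections in parentheses have class $0$.
Adding to $e_0$, respectively $e_m$, the partial isometries from Lemma \ref{zero},(2),
we get unitaries $v\in\cM_H(P,X)$ and $v'\in\cM_H(X',Q)$.

The objects $X$ and $X'$ differ only under the projections $f_j$, and there by less than $\varepsilon$ on $F$ and on $H$.
Lift $v'v$ to a sequence of unitaries. A sufficiently late term $y$ satisfies
$$\|y\theta_0(a)-\theta_m(a)y\|<2\varepsilon\quad(a\in F),\qquad\sup_{h\in H}\|h\cdot y-y\|<2\varepsilon.$$
As $F$ and $\varepsilon$ are arbitrary, $\cM_H(P,Q)$ contains a unitary.
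\end{proof}

\begin{lemma}\label{induction}
Let $H\subset K$ be two of the groups $T\subset L\subset G$, and let $P$ and $Q$ be $K$-pairs.
If $(P,r)\sim_H(Q,r')$, then $(P,\Ind_H^Kr)\sim_K(Q,\Ind_H^Kr')$.
\end{lemma}

\begin{proof}
Let $(x_n)\in\cM_H(P,Q)$ implement the relation.
We first approximate the Borel function $g\mapsto g\cdot x_n$ on $K$ by a continuous function on $K/H$.
Its range is relatively compact. So there is a Borel set $\Omega_n\subset K$ of positive Haar measure on which it varies by less than $1/n$.
Pick $l_n\in\Omega_n$ and put
$$F_n(gH)=\frac1{|\Omega_n|}\int_H\int_{\Omega_n}(ghl_n^{-1}l)\cdot x_n\,dl\,dh.$$
This function is continuous, since the inner integral is a convolution of a bounded function with an integrable one.
By Eq.(\ref{almost}) for $K$, we have, with errors tending to $0$ uniformly,
$$(ghl_n^{-1}l)\cdot x_n\approx(ghl_n^{-1})\cdot(l_n\cdot x_n)\approx g\cdot(h\cdot x_n)\approx g\cdot x_n.$$
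Therefore $\sup_g\|F_n(gH)-g\cdot x_n\|\to0$.

Regard $F_n$ as an element of $A\otimes C$, where $C=C(K/H)\otimes\cO$ carries the diagonal action of $K$.
The sequence $(F_n)$ is intertwining by Eq.(\ref{id1}).
Since $(l\cdot F_n)(gH)=l\cdot(F_n(l^{-1}gH))$, Eq.(\ref{almost}) gives $\sup_{l\in K}\|l\cdot F_n-F_n\|\to0$.
Moreover $F_n^*F_n\to\tilde p_r$ and $F_nF_n^*\to\tilde p_{r'}$, where $\tilde p_r(gH)=\gamma_g(p_r)$.
The projection $\tilde p_r$ is $K$-invariant, and its class in $K_0^K(C)=K_0^H(\cO)$ is $r$.

The Dolbeault class, tensored with $\id_\cO$, preserves the class of the unit.
By Theorem \ref{model},(3), it is induced by a unital $K$-equivariant homomorphism $\varphi:C\to\cO$.
The projection $\varphi(\tilde p_r)$ has class $\Ind_H^Kr$, and it is non-zero because $\tilde p_r$ is full. The same holds for $r'$.
So $((\id\otimes\varphi)(F_n))\in\cM_K(P,Q)$ implements the required relation.
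\end{proof}

\subsection{Monodromy along a coroot}

So far the level has played no role. It enters when we follow the automorphisms $\sigma_{\exp t\lambda}$ as $T$-pairs.
The group $Z$ in the next proof is an operator algebraic form of the Drinfeld center of a categorical torus (compare \cite{We}).

\begin{lemma}\label{monodromy}
There are an $L$-pair $P$ and a weight $\nu$ with $\langle\nu,\lambda\rangle=\pm k$ such that $(\one,1)\sim_T(P,e^\nu)$.
\end{lemma}

\begin{proof}
Let $\theta\in E$ lie over a central element of a closed subgroup $H$.
Choose a Borel map $\kappa:H\to U(A)$ with relatively compact range such that $\sigma_h\theta\sigma_h^{-1}\theta^{-1}=\Ad\kappa(h)$. Then
\begin{equation}\label{defect}
\sigma_g(\kappa(h))\kappa(g)=c(g,h)u(g,h)\kappa(gh)\theta(u(g,h))^*
\end{equation}
for some scalars $c(g,h)$.
This says that perturbing the lifting $(\theta\sigma\theta^{-1},\theta(u))$ by $\kappa$ gives $(\sigma,cu)$.
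Hence $(\sigma,cu)$ has the same 3-cocycle as $(\sigma,u)$, so $c$ is a Borel 2-cocycle.
If $c$ is a coboundary, a scalar correction of $\kappa$ makes $\theta$ into an $H$-pair.

First take $H=T$ and $\theta_t=\sigma_{\exp t\lambda}$ for small $t\in\R$.
The commutators $\sigma_h\theta_t\sigma_h^{-1}\theta_t^{-1}\in U(A)/\T$ are continuous in $t$, uniformly in $h$, and trivial at $t=0$.
Using a local section of $U(A)\to U(A)/\T$, we choose $\kappa_t$ with the same continuity and with $\kappa_0=1$.
For small $t$ we can write $c_t=e^{im_t}$ with $|m_t|<\pi/2$, and then $m_t$ is a real 2-cocycle.
Put $b_t(g)=\int_Tm_t(g,h)dh$. Then $m_t(g,h)=b_t(g)+b_t(h)-b_t(gh)$.
So $P_t=(\theta_t,e^{-ib_t}\kappa_t)$ is a continuous path of $T$-pairs with $P_0=\one$.

Let $Z$ be the group of $T$-pairs $(\theta,w)$ with $\theta\in E_T$, modulo inner pairs.
For small $t,t'$ we have $\theta_t\theta_{t'}=\Ad U\circ\theta_{t+t'}$ with $U$ close to $1$.
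The pairs $P_tP_{t'}$ and $\iota_UP_{t+t'}$ differ by a character of $T$. This character is uniformly close to $1$, so it is trivial.
Thus $t\mapsto[P_t]$ extends to a homomorphism $\zeta:\R\to Z$.
For large $N$, the class $\zeta(t)$ is represented by $P_{t/N}^N$, which is joined to $\one$ by a continuous path.

As $\exp\lambda=e$, the class $\zeta(1)$ is represented by a character $\psi$ of $T$. We claim that
\begin{equation}\label{2k}
\psi(\exp t\lambda)=e^{-4\pi ikt}.
\end{equation}
Let $N\geq1$, and let $(\theta,w)$ represent $\zeta(1/N)$.
Write $\theta^N=\Ad U$, so that $\theta(U)=\eta U$ with $\eta=e^{2\pi ik/N}$ by Eq.(\ref{connes}).
Since $\theta$ belongs to $E_T$ and commutes with itself, $w(\theta)$ is defined and is a scalar. By Eq.(\ref{pair}),
$$w(\theta)^N=w(\theta^N)=U\theta(U)^*=\eta^{-1}.$$
On the other hand, $(\theta,w)^N=\psi\iota_U$. Evaluating the second components at $\theta$, we get
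$$w(\theta)^N=\psi(\exp(\lambda/N))\,\theta(U)U^*=\psi(\exp(\lambda/N))\,\eta.$$
So $\psi(\exp(\lambda/N))=e^{-4\pi ik/N}$ for every $N$, which proves Eq.(\ref{2k}).

Now take $H=L$ and $\theta=\sigma_{\exp(\lambda/2)}$.
We have $H^2(L,\T)=H^3(BL,\Z)=0$, because $L$ is connected with torsion-free fundamental group.
So $\theta$ is part of an $L$-pair $P$.
The restriction of $P$ to $T$ and the class $\zeta(1/2)$ lie over the same element of $T$.
Hence $\zeta(1/2)=[e^{\nu_0}P]$ for some weight $\nu_0$.

Up to an inner pair, $P^2$ is a character of $L$, and such a character is trivial on $\exp(\R\lambda)$.
Comparing $\zeta(1)=[e^{2\nu_0}P^2]$ with Eq.(\ref{2k}), we find $\langle\nu_0,\lambda\rangle=-k$.
Finally, Lemma \ref{homotopy} and Eq.(\ref{twist}) give
$$(\one,1)\sim_T(e^{\nu_0}P,1)\sim_T(P,e^{\pm\nu_0}).\qedhere$$
\end{proof}

\subsection{The Verlinde relations}

\begin{theorem}\label{verlinde}
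Let $\alpha$ be a $G$-kernel of level $k\neq0$ of a unital simple separable nuclear C$^*$-algebra.
Then $I(\alpha)$ contains the Verlinde ideal $J_k$.
\end{theorem}

\begin{proof}
Take $P$ and $\nu$ from Lemma \ref{monodromy}, and put $k'=-\langle\nu,\lambda\rangle$, so that $J_{k'}=J_k$.
Multiply the relation $(\one,1)\sim_T(P,e^\nu)$ by $e^{\mu-\rho}$ and apply Lemma \ref{induction} to $T\subset L$. This gives
$$(\one,V_\mu)\sim_L(P,V_{\mu+\nu})$$
for every weight $\mu$.

If $\langle\mu,\lambda\rangle=k'$, then $V_{\mu+\nu}=0$.
For arbitrary $\mu$ we have $s_{k'}\mu+\nu=s(\mu+\nu)$, and so $V_{\mu+\nu}+V_{s_{k'}\mu+\nu}=0$.
Let $r=V_\mu$ in the first case and $r=V_\mu+V_{s_{k'}\mu}$ in the second. Using Lemma \ref{zero},(2), we obtain
$$(\one,r)\sim_L(P,0)\sim_L(\one,0).$$
As $\one$ is a $G$-pair, Lemma \ref{induction} for $L\subset G$ shows that $\Ind_L^Gr\in I(\alpha)$.
These elements are the generators of $J_{k'}$.
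\end{proof}

Let $d(G,k)$ be the greatest common divisor of the virtual dimensions of the elements of $J_k$.
It is not zero, because the hyperplane $\langle\mu,\lambda\rangle=k$ contains regular weights.
This is the number introduced by Braun \cite{Br} in the computation of the twisted K-theory of $G$ (see also \cite{D}).

\begin{cor}\label{exponent}
If $A$ has a $G$-kernel of level $k\neq0$, then $d(G,k)K_*(A)=0$.
In particular, every $G$-kernel of $\cZ$, of $\cO_\infty$, or of a UHF algebra has level zero.
\end{cor}

\begin{proof}
For $r\in I(\alpha)$, the homomorphisms $a\mapsto a\otimes p_r$ and $a\mapsto a\otimes p_0$ from $A$ to $A\otimes\cO$
are approximately Murray--von Neumann equivalent.
On K-theory they are multiplication by $\dim r$ and by $0$, respectively.
\end{proof}

\section{Kernels of the Cuntz algebras}

\subsection{Uniqueness below the dual Coxeter number}

We write $\delta$ for the action $\gamma\otimes\id$ on $\cO\otimes\cO_2$.

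\begin{lemma}\label{absorb}
If $I(\alpha)=R(G)$, then $\alpha\otimes\gamma$ is conjugate to $\alpha\otimes\delta$.
\end{lemma}

\begin{proof}
There is an isometry $x\in\cM_G(\one,\one)$ with $xx^*=p_0$.
As $1-p_0$ has class $1$, there is also an isometry $y\in\cO^G$ with range $1-p_0$.
So $x$ and $y$ generate a unital copy of $\cO_2$.

Write $\cO=\cO^{\otimes\infty}$, and place the $n$-th terms of $x$ and $y$ in the tensor product of $A$ with the $n$-th copy of $\cO$.
We obtain a unital embedding $j:\cO_2\to B_\infty\cap B'$ by sequences that are asymptotically $\sigma_g$-invariant, uniformly in $g$.
In $(B\otimes\cO_2)_\infty$, the algebras $j(\cO_2)$ and $1\otimes\cO_2$ commute, and the flip of $\cO_2\otimes\cO_2$ is approximately inner.
Hence, for finite sets $F\subset B$ and $F'\subset B\otimes\cO_2$ and for $\varepsilon>0$, there is a unitary $v\in B\otimes\cO_2$ with
$$\|[v,b\otimes1]\|<\varepsilon,\qquad\operatorname{dist}(v^*b'v,B\otimes1)<\varepsilon,\qquad\|\sigma_g(v)-v\|<\varepsilon$$
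for all $b\in F$, $b'\in F'$ and $g\in G$. Here $\sigma_g$ acts trivially on $\cO_2$.

We now run the one-sided intertwining argument \cite[Proposition 2.3.5]{R} with such unitaries $v_n$ and summable tolerances.
With $V_n=v_1\cdots v_n$, it gives an isomorphism
$$\Phi:B\to B\otimes\cO_2,\qquad\Phi(b)=\lim_nV_n(b\otimes1)V_n^*.$$
By the third estimate, the limit $W_g=\lim_nV_n\sigma_g(V_n^*)$ exists.
It satisfies $\Phi\circ\sigma_g=\Ad W_g\circ\sigma_g\circ\Phi$.
\end{proof}

\begin{lemma}\label{levelzero}
If $\alpha$ has level zero, then $\alpha\otimes\delta$ is conjugate to $\delta$ as a $G$-kernel.
\end{lemma}

\begin{proof}
The automorphisms $\sigma_g\otimes\id$ of $A\otimes\K$ can be perturbed by unitary multipliers to a continuous action $\alpha'$.
Both $\alpha'\otimes\delta$ and $\id_\K\otimes\delta$ are isometrically shift-absorbing actions on stable Kirchberg algebras.
Both are $KK^G$-equivalent to $0$, because of the factor $\cO_2$.
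By Theorem \ref{model},(4), they are cocycle conjugate through some isomorphism $\Phi$.

The $K_0$-groups vanish. So after perturbing $\Phi$ by a unitary multiplier, we may assume that $\Phi=\Phi_0\otimes\id_\K$,
as in the proof of \cite[Lemma 4.1]{I23}.
The automorphisms $\Phi_0(\sigma_g\otimes\delta_g)\Phi_0^{-1}\otimes\id_\K$ and $\delta_g\otimes\id_\K$ then differ by a unitary multiplier.
This unitary commutes with $1\otimes\K$, so it lies in $\cO\otimes\cO_2$. Thus $\Phi_0$ is the required conjugacy.
\end{proof}

\begin{theorem}\label{unique}
Let $0<|k|<h^\vee$.
\begin{itemize}
\item[$(1)$] Let $\alpha_1$ and $\alpha_2$ be $G$-kernels of level $k$ of unital simple separable nuclear C$^*$-algebras $A_1$ and $A_2$.
Then $A_i\otimes\cO_\infty\cong\cO_2$, and $\alpha_1\otimes\gamma$ is conjugate to $\alpha_2\otimes\gamma$.
\item[$(2)$] Up to conjugacy there is exactly one pair consisting of a unital Kirchberg algebra and an absorbing $G$-kernel of level $k$.
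The algebra is $\cO_2$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{verlinde} and Eq.(\ref{small}), we have $I(\alpha_i)=R(G)$.
So Lemma \ref{absorb} gives $\alpha_i\otimes\gamma\cong\alpha_i\otimes\delta$, where $\cong$ denotes conjugacy.
The underlying algebra is $\cO_2$ by Kirchberg's theorem \cite[Theorem 3.8]{KP}.

We now cancel the anomaly against the conjugate kernel, as Izumi does in \cite[Section 4.4]{I23}.
Both $\bar\alpha_2\otimes\alpha_2$ and $\alpha_1\otimes\bar\alpha_2$ have level zero. Applying Lemma \ref{levelzero} to each of them, we get
$$\alpha_1\otimes\delta\cong\alpha_1\otimes\bar\alpha_2\otimes\alpha_2\otimes\delta\cong\alpha_2\otimes\delta.$$

(2) Uniqueness follows from (1), and existence from Proposition \ref{exist}.
\end{proof}

\begin{example}\label{sharp}
The bound $h^\vee$ cannot be raised in general.
Let $G=SU(n)$ with $n$ a power of a prime $p$, and let $k=h^\vee=n$.
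By \cite[Theorems 1.1 and 1.2]{D}, the twisted K-theory of $G$ is a non-empty sum of cyclic groups of order
$$\gcd_{1\leq i<n}\Bigl(\binom{n+i}{i}-1\Bigr)=\gcd_{1\leq j<n}\binom nj=p.$$
So the kernel of Proposition \ref{exist} is not conjugate to its tensor product with $\id_{\cO_2}$.
\end{example}

\subsection{Groups of higher rank}

By the Weyl dimension formula, every positive integer divides $d(G,k)$ for a suitable $k$.
So Corollary \ref{exponent} alone does not exclude any finite Cuntz algebra.
To do that, we use the fact that the Verlinde algebra has finite rank.

\begin{theorem}\label{cuntz}
Assume that $G$ has rank at least $3$, that $A$ satisfies the UCT, and that $A$ has a $G$-kernel of non-zero level.
Then for every prime $p$, the total dimension of the $\F_p$-vector space $K_*(A\otimes\cO_{p+1})$ is neither $1$ nor $2$.
Consequently, $\cO_n$ has a $G$-kernel of non-zero level if and only if $n=2$, and in that case every level occurs.
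\end{theorem}

\begin{proof}
Let $\alpha$ be the kernel, and let $d$ be the dimension in question. We may assume that $0<d<\infty$.
Put $D=A\otimes\bar A\otimes\cO_{p+1}$. By the UCT, $K_*(D)$ has dimension $d^2$. We show that $d^2\geq6$.

The kernel $\alpha\otimes\bar\alpha\otimes\id$ has level zero. So the automorphisms $\sigma_g\otimes\bar\sigma_g\otimes\id$ are part of a cocycle action on $D$.
Choose a three-dimensional subtorus $T'\subset T$, and let $M=K_*(D\rtimes T')$ be the K-theory of the twisted crossed product.
The dual action makes $M$ a module over $R(T')/p=\F_p[\Z^3]$.

We claim that $I(\alpha)$ annihilates $M$. Let $(x_n)$ implement $(\one,r)\sim_G(\one,0)$.
Viewed as multipliers of $(D\otimes\cO)\rtimes T'$, the $x_n$ asymptotically commute with $D\rtimes T'$,
because they are asymptotically central and uniformly asymptotically invariant.
So the homomorphisms $f\mapsto fp_r$ and $f\mapsto fp_0$ from $D\rtimes T'$ to $(D\otimes\cO)\rtimes T'$ agree on K-theory.
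By Theorem \ref{model},(1), they induce multiplication by $r$ and by $0$ on $M$. This proves the claim.

The ring $R(T')$ is a finitely generated $R(G)$-module, and $R(G)/J_k$ is a finitely generated abelian group.
So by Theorem \ref{verlinde}, $\F_p[\Z^3]$ acts on $M$ through a finite ring.
Let $S$ be the localization of $\F_p[\Z^3]$ at the augmentation ideal. It is a regular local ring of dimension $3$.
The localized module $N=N_0\oplus N_1$ of $M$ is annihilated by a power of the maximal ideal.

The module $N$ is finite. To see this, localize the three Pimsner--Voiculescu sequences that lead from $D\rtimes T'$ to
$(D\rtimes T')\rtimes\Z^3\cong D\otimes\K$.
Each of the groups involved is annihilated by a power of the maximal ideal.
In each sequence, the cokernel of a nilpotent endomorphism of one group embeds in the next group.
So finiteness descends from $K_*(D)$ to $N$.

We now use Kasparov's spectral sequence \cite[Section 6.10]{Ka}
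$$E^2_{ij}=H_i(\Z^3,M_j)=\Tor^S_i(N_j,\F_p)\ \Longrightarrow\ K_{i+j}(D),\qquad 0\leq i\leq3,\ j\in\Z/2\Z.$$
Put $b_{ij}=\dim E^2_{ij}$. If $N_j\neq0$, then $b_{0j}\geq1$, $b_{3j}\geq1$, and
\begin{equation}\label{betti}
b_{1j}\geq b_{0j}+2,\qquad b_{2j}\geq b_{3j}+2.
\end{equation}
Indeed, the maximal minors of a minimal presentation matrix of $N_j$ generate an ideal of height $3$,
and this height is at most $b_{1j}-b_{0j}+1$ \cite[Theorem 13.10]{Ma}.
The second inequality is the first one for $\operatorname{Ext}^3_S(N_j,S)$, whose minimal resolution is dual to that of $N_j$.

The only differentials that meet the columns $i=1,2$ are
$$d^2:E^2_{3j}\to E^2_{1,j+1},\qquad d^2:E^2_{2j}\to E^2_{0,j+1}.$$
Since $K_*(D)\neq0$, we have $N\neq0$.
If exactly one $N_j$ is non-zero, these differentials vanish, and the two columns contribute at least $3+3$ dimensions to $K_*(D)$.
If both are non-zero, the two columns contribute at least $\sum_j(b_{1j}+b_{2j}-b_{0j}-b_{3j})$, which is at least $8$ by Eq.(\ref{betti}).
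In either case $\dim K_*(D)\geq6$.

For $A=\cO_n$ with $3\leq n<\infty$ and $p$ dividing $n-1$, we have $d=2$. For $A=\cO_\infty$ we have $d=1$.
Every level occurs on $\cO_2$: tensor the kernels of Proposition \ref{exist}, or $\gamma$, with $\id_{\cO_2}$.
\end{proof}

\section{Comments}\label{comments}

1. We have not classified the absorbing kernels with $|k|\geq h^\vee$.
By Example \ref{sharp}, the level is no longer a complete invariant in general.
Theorem \ref{verlinde} suggests that a classification should be formulated in terms of modules over the Verlinde algebra.
A first step would be to determine which ideals containing $J_k$ occur as $I(\alpha)$. We do not claim that $J_k$ itself occurs.

2. Theorem \ref{cuntz} leaves open the groups of rank two.
For $SU(2)$, a kernel of level $k$ on $\cO_{n+1}$ can exist only if $n$ divides $k$, by Corollary \ref{exponent}.
Example \ref{su2} realizes the case $n=|k|$. We do not know whether every divisor occurs.

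3. Theorem \ref{unique} concerns absorbing kernels.
Outer actions of discrete groups on Kirchberg algebras are automatically isometrically shift-absorbing, but this fails for topological groups \cite{GS}.
We do not know whether a non-zero level forces a $G$-kernel of a Kirchberg algebra to be absorbing.

\end{document}
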